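# A proof without tables that Keller's cube-tiling conjecture is false in dimensions eight and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lagarias and Shor disproved Keller's conjecture in dimension 10, and Mackey did so in dimension 8. Their tilings are assembled from four-dimensional blocks given by lists of vectors. We derive the blocks from a rule in which each corner of a square selects one of its two sides. The result is a short proof, with no table to check, that for every $n\ge 8$ there is a tiling of $\mathbb R^n$ by unit cubes in which no two share a facet.

## 1. Introduction

Minkowski [10] conjectured that every lattice tiling of $\mathbb R^n$ by unit cubes contains two cubes sharing a whole facet, and Hajós [3] proved this. In 1930 Keller [4] proposed dropping the lattice hypothesis. Perron [11] confirmed the stronger statement for $n\le6$. Szabó [12] reduced the search for a counterexample to periodic tilings with half-integral centers, and Corrádi and Szabó [2] recast it as a clique problem.

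In 1992 Lagarias and Shor [8] found such tilings in dimensions 10 and 12. They extracted four-dimensional blocks from a 28-clique listed in [2], checked their properties by direct calculation, and substituted them into smaller tilings. Mackey [9] used the same blocks to reach dimension 8. Brakensiek, Heule, Mackey, and Narváez [1] later proved by computer that the conjecture holds in dimension 7.

We give a proof in which the properties of the blocks follow from their definition. Five products of blocks give the tiling of $\mathbb R^8$, and stacking gives every higher dimension. The proof uses no earlier result. Section 3 describes what it owes to earlier constructions.

## 2. Main result

The cases $n=10$ and $n=12$ of the following statement are the main theorem of [8].

**Theorem A.** *For every $n\ge8$, the space $\mathbb R^n$ has a tiling by unit cubes with these properties:*

1. *every center lies in $\frac12\mathbb Z^n$;*
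2. *the lattice of periods is $2\mathbb Z^n$;*
3. *no two of the cubes share a complete facet.*

We first restate the problem in terms of bits. Double all lengths, put $\mathbb T=\mathbb R/4\mathbb Z$, and let $I_m=[m-1,m+1)\subset\mathbb T$ for $m\in\mathbb Z/4\mathbb Z$. A *cube* of $\mathbb T^n$ is a product $I_{m_1}\times\dots\times I_{m_n}$. Two cubes are *twins* if their centers differ by 2 in one coordinate and agree in all the others.

A partition of $\mathbb T^n$ into cubes lifts to a $4\mathbb Z^n$-periodic tiling of $\mathbb R^n$ by cubes of side 2 with integral centers. Two lifted cubes that share a facet project to twins. So we need a partition of $\mathbb T^n$ into cubes, with no twins, that is preserved by no nonzero translation of $\mathbb T^n$.

Attach two bits to each coordinate $t_i$ of a point of $\mathbb T^n$:

$$
x_i=\begin{cases}0,&t_i\in I_0,\\ 1,&t_i\in I_2,\end{cases}
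\qquad
y_i=\begin{cases}0,&t_i\in I_1,\\ 1,&t_i\in I_3.\end{cases}
$$

Then *a cube is a set obtained by prescribing, for each $i$, the value of exactly one of $x_i,y_i$. Twins prescribe the same $n$ bits and disagree on exactly one of them.*

*Proof of Theorem A.* We begin in dimension 4. Consider a square with vertex set $\{0,1\}^2$, horizontal edges $\{0,1\}\times\{c\}$, and vertical edges $\{c\}\times\{0,1\}$. We read the eight bits of a point of $\mathbb T^4$ as a position on this square.

- Each vertex *selects* one of its two edges. The vertices $(0,0),(1,1),(1,0),(0,1)$ are governed by the bits $x_1,y_1,x_2,y_2$, respectively. A vertex selects its horizontal edge if its bit is 0, and its vertical edge if its bit is 1.
- Three *tokens* stand on the vertices
$$X=(x_3,x_4),\qquad Y_+=(y_4,y_3),\qquad Y_-=(1-y_4,\,1-y_3).$$

The tokens $Y_+$ and $Y_-$ are opposite, so each edge carries exactly one of them. Call an edge *double* if both its ends select it. A vertex lies on at most one double edge.

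For a token $P$, an edge $e$, and an end $v$ of $e$, define subsets of $\mathbb T^4$ by

$$
\begin{aligned}
F(P,v,e)&:\quad P=v,\ \ v\text{ selects }e,\ \text{ and the other end of $e$ does not};\\
D_\pm^{\rm in}(e)&:\quad e\text{ is double},\ \ Y_\pm\in e,\ \ X\in e;\\
D_\pm^{\rm out}(e)&:\quad e\text{ is double},\ \ Y_\pm\in e,\ \ X\notin e.
\end{aligned}
$$

All of these sets are cubes. Indeed, the selections of the two ends of $e$ prescribe one bit in coordinate 1 and one in coordinate 2. The condition $P=v$ prescribes $x_3,x_4$ or $y_3,y_4$. The token conditions in a $D$-cube prescribe $x_3,y_4$ if $e$ is vertical, and $y_3,x_4$ if $e$ is horizontal.

Letting $v$ and $e$ vary, sort the cubes into five *blocks*:

$$
\mathcal N=\{F(X,v,e)\},\qquad
\mathcal H_\pm=\{D_\pm^{\rm in}(e)\},\qquad
\mathcal A_\pm=\{F(Y_\pm,v,e)\}\cup\{D_\pm^{\rm out}(e)\}.
$$

**Claim.**

(i) Each of $\mathcal N\cup\mathcal H_+\cup\mathcal H_-$, $\ \mathcal H_+\cup\mathcal A_+$, and $\mathcal H_-\cup\mathcal A_-$ is a partition of $\mathbb T^4$.

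(ii) No cube belongs to two blocks, and no block contains twins.

For (i), fix a point of $\mathbb T^4$ and a token $P$, and look at the edge $e$ selected by the vertex under $P$. If $e$ is not double, then $P$ is on no double edge, and the point lies in exactly one cube $F(P,\cdot,\cdot)$. If $e$ is double, then it is the only double edge carrying $P$, and the point lies in no cube $F(P,\cdot,\cdot)$. For $P=X$, split the second case according to which of $Y_+,Y_-$ is on $e$. This gives the first partition. For $P=Y_\pm$, split it according to whether $X$ is on $e$. This gives the other two.

For (ii), note that the list of bits prescribed by a cube determines its edge $e$ (by coordinates 1 and 2) and whether it is an $F$ or a $D$ (by coordinates 3 and 4). So we need only compare cubes with the same edge and the same letter. The four $D$-cubes of an edge are distinct and lie in four different blocks. Two $F$-cubes of an edge with different $v$ disagree on both selection bits, so they are neither equal nor twins. Those with the same $v$ lie in different blocks, and are distinct because $X=v$, $Y_+=v$, and $Y_-=v$ are different conditions. This proves the claim.

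Now pass to $\mathbb T^8=\mathbb T^4\times\mathbb T^4$. Let $N,H_+,H_-$ be the regions covered by $\mathcal N,\mathcal H_+,\mathcal H_-$. By (i) they partition $\mathbb T^4$, and $\mathcal A_\pm$ partitions the complement of $H_\pm$. The nine products of these regions can be grouped into a pinwheel, where rows give the first factor and columns the second:

$$
\begin{array}{c|ccc}
 &H_+&N&H_-\\ \hline
H_+&5&2&2\\
N&5&1&4\\
H_-&3&3&4
\end{array}
$$

The pieces $1,\dots,5$ are partitioned, in that order, by the five products in

$$
\mathcal S=(\mathcal N\times\mathcal N)\cup(\mathcal H_+\times\mathcal A_+)\cup(\mathcal H_-\times\mathcal A_-)\cup(\mathcal A_+\times\mathcal H_-)\cup(\mathcal A_-\times\mathcal H_+).
$$

Hence $\mathcal S$ partitions $\mathbb T^8$ into cubes.

Twins in $\mathcal S$ would be equal in one factor and twins in the other. Each block occurs just once as a first factor and just once as a second factor. By (ii), the equal factors therefore place both cubes in the same one of the five products. Their other factors are then twins within one block, contrary to (ii). Thus $\mathcal S$ has no twins.

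To raise the dimension, let $\mathcal P$ be a partition of $\mathbb T^n$ into cubes without twins, and put $\mathbf u=(1,0,\dots,0)$. A cube overlaps its translate by $\mathbf u$ without being equal to it, so $\mathcal P$ and $\mathcal P+\mathbf u$ have no cube in common. Therefore

$$
\mathcal P'=\bigl(\mathcal P\times\{I_0\}\bigr)\cup\bigl((\mathcal P+\mathbf u)\times\{I_2\}\bigr)
$$

is a partition of $\mathbb T^{n+1}$ without twins. For every $n\ge8$ we now have a $2\mathbb Z^n$-periodic tiling by unit cubes satisfying (1) and (3).

It remains only to exclude additional periods. The periods of $\mathcal S$ form a subgroup of $(\mathbb Z/4\mathbb Z)^8$, so it suffices to show that a period $\mathbf p$ with entries in $\{0,2\}$ is zero. Translation by $\mathbf p$ does not change which bits a cube prescribes, so it preserves the edges and letters of both factors. A $D$-cube's edge determines its first two coordinates, and $\mathcal S$ contains a product of two $D$-cubes. Hence $p_1=p_2=p_5=p_6=0$. Products of two $F$-cubes occur only in $\mathcal N\times\mathcal N$, and there coordinates $1,2,5,6$ determine the cube. Hence $\mathbf p=0$.

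Finally, suppose that $\mathcal P$ has no nonzero period, and let $(\mathbf p,q)$ be a period of $\mathcal P'$. Then $q\in\{0,2\}$. If $q=2$, the layers are exchanged, so both $\mathbf p-\mathbf u$ and $\mathbf p+\mathbf u$ are periods of $\mathcal P$. This is impossible because $2\mathbf u\ne0$. So $q=0$, and then $\mathbf p=0$. ∎

## 3. Discussion

The blocks are a new description of known objects. On centers, the relabeling

$$(m_1,m_2,m_3,m_4)\longmapsto(-m_3,\ m_1,\ m_2+2,\ m_4)\pmod 4$$

takes $\mathcal H_+$, $\mathcal N\cup\mathcal H_-$, and $\mathcal A_+$ to the sets $S_2$, $S_0$, and $S_0'$ of [8, Table 2], from which the rule was abstracted. The rule explains why $S_0$ and $S_0'$ fill the same region. That region consists of the positions in which $X$ and $Y_+$ are not on a common double edge, and it can be divided by starting from either token. Kisielewicz [5] showed that if a region has two twin-free tilings with no cube in common, then each has at least twelve cubes. Kisielewicz and Łysakowska [6] studied the twelve-cube case and noted that this pair underlies the examples of both [8] and [9].

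Removing twins by exchanging two tilings of one region is the idea of Lagarias and Shor, and the stacking step also appears in [8]. The passage to the torus is the criterion of [2], and the two-bit notation is a special case of the equicomplementary realization in [7]. The eight-dimensional theorem is Mackey's. As I recall it, his list of 256 vectors consists of products of these same blocks. I have not compared it with $\mathcal S$, and the two may well agree up to relabeling, so I claim no novelty for the tiling or for its product form.

The simplification is in the verification. The proof in [8] starts from a table of 56 vectors. After using symmetries, one must still check that the vectors are distinct, that the 120 pairs in $S_0\cup S_2$ are compatible, and that neither $S_0$ nor $S_2$ contains twins. Mackey's clique was confirmed by computer in [1]. In the proof above, the tiling property comes from asking whether a token stands on a double edge, and the absence of twins comes from looking at a single edge of the square. One construction serves all $n\ge8$, and by [1] and [11] this range cannot be enlarged.
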